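\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fx}{F^{\times}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\ofx}{\mathfrak{o}^{\times}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\nb}{\overline{n}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
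\newcommand{\SLt}{\widetilde{\operatorname{SL}}}
\newcommand{\GLt}{\widetilde{\operatorname{GL}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}^{\times}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Explicit Vorono\"i summation in half-integral weight]{Explicit Vorono\"i summation in half-integral weight via the Shimura lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dual side of the Vorono\"i summation formula of Assing and Corbett for the metaplectic double cover. At every finite place, including the dyadic and supercuspidal ones, the Bessel transform is a toric period of the Shimura lift, and its whole kernel is given by the $\gamma$-factors of that lift. We deduce the exact modulus of the dual sum and the square of its root number. We also give a classical formula for arbitrary level and additive twist.
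\end{abstract}

\maketitle

\section{Introduction}

A Vorono\"i formula exchanges an additively twisted sum of Fourier coefficients for a dual sum. To apply it one needs the coefficients, the length and the phase of the dual sum. In integral weight all three can be read off from local $\gamma$-factors, however the modulus of the twist interacts with the level; see \cite{IT,Co,AC2}.

In half-integral weight, special formulae are due to Duke--Iwaniec \cite{DI} and to Bykovski\u{\i} (see \cite[\S 1]{AC}). Assing and Corbett \cite[Theorem 4.2]{AC} proved a general one. At a ramified place its dual side contains a matrix of $p$-adic Bessel functions, which are defined by a uniqueness argument and applied through an inversion formula for compactly supported test functions. The classical version \cite[\S 5.8]{AC} contains the Fourier coefficients at another cusp instead. Neither is evaluated, and it is remarked in \cite[\S 3.3]{AC} that a compact relation with $\gamma$-factors is available only for distinguished representations, the local components of theta series.

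We evaluate this matrix for every cuspidal representation orthogonal to the unary theta series, at every finite place of every number field, and we remove the condition on the support. The resulting summation formula is Theorem \ref{thm:adelic}.

Here is the classical statement (Theorem \ref{thm:classical}). Let $f$ be a holomorphic cusp form of weight $k+\frac12$ and level $N$ whose adelisation is a pure tensor in such a representation $\pi$, and let $\Pi$ be the Shimura lift of $\pi$. The normalised coefficients of $f$ factor as $a_f(n)=c_\pi(n)\prod_{p\mid N}\Phi_p(n)$, where $\Phi_p$ lies in the Kirillov model of $\pi_p$. Let $(a,b)=1$ and write $b=b_1b_2$ with $b_1\mid N^\infty$ and $(b_2,N)=1$. Then
\[
\sum_{n\ge1}a_f(n)e\Big(\frac{an}{b}\Big)\Psi(n)
=\frac{\omega}{b_2}\sum_{0<\xi\in\Z[1/N]}c_\pi(\xi)\,e_{b_2}(-\overline{a}b_1\xi)\,[\Hc_\infty\Psi]\Big(\frac{\xi}{b_2^2}\Big)\prod_{p\mid N}K_p\Big(\frac{\xi}{b_2^2}\Big).
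\]
Here $\omega$ is an explicit number of modulus one, $\Hc_\infty$ is the usual Hankel transform, and
\[
K_p(\xi)=\int_{\Q_p}j_{\pi_p}(\xi,\eta)\Phi_p(\eta)\psi_p(-a\eta/b)\dd\eta .
\]
The new content lies in the local factors.
\begin{itemize}
\item \emph{The kernel} (Theorem \ref{thm:kernel}). We compute $j_{\pi_p}(\xi,\eta)$, phase included, for all pairs of square classes. For instance,
\begin{equation}\label{eq:intro}
|j_{\pi_p}(\xi,\eta)|^2=\int_{\Q_p}J\big(4(r^2-\xi\eta)\big)\psi_p(4r)\frac{\dd r}{|r^2-\xi\eta|},
\end{equation}
where $J$ is the inverse Mellin transform of $\gamma(s,\Pi_p\otimes\chi_\eta\chi,\psi_p)$ and $\chi_\eta$ is the quadratic character attached to $\eta$.
\item \emph{The dual modulus} (Theorem \ref{thm:conductor}(i)). For any test function supported on a coset $\alpha\Z_p^{\times2}$ we find the exact largest value of $|\xi|_p$ in the dual sum, in terms of the conductors of twists of $\Pi_p$. The case $p=2$ is included.
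\item \emph{The root number} (Theorem \ref{thm:conductor}(ii), (iii)). Outside an explicit range of degenerate conductors, a character on one such coset is transformed into a character on one other coset. The constant is a square root of an $\varepsilon$-factor of $\Pi_p$.
\end{itemize}
The sign of this square root is determined by Theorem \ref{thm:kernel}, but we have no simpler expression for it. We add nothing at the archimedean places, where the kernels are already known.

\subsection{Toric periods as a source of the Bessel transform}

Over a $p$-adic field $F$, the Kirillov model of $\pi$ consists of functions on a union of square classes, and the Weyl element mixes these classes. A function of $\eta\in\alpha F^{\times2}$ can be written as a function $W$ of $y=2\sqrt{\alpha\eta}$. We regard $W$ as a vector in the Kirillov model of $\Pi\otimes\chi_\alpha$. We show that the Bessel transform at $\xi$ is then the period of $W$ over the torus attached to $F(\sqrt{\alpha\xi})$.

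To prove this we insert into the theta correspondence the Haar measure of the line $\{\smat{0}{d}{1}{0}:d\in F\}$. This line meets each regular conjugacy class of traceless matrices once, so it produces all toric periods at the same time. Its Fourier transform is supported on upper triangular matrices, which produce only the split torus, and hence only one square class.

\subsection{Earlier work on the local factors}

The Bessel functions were constructed by Baruch and Mao \cite{BM1}. They identified the diagonal entries, for which $\xi\eta$ is a square, with the relative Bessel function of the split torus. That case of \eqref{eq:row} is essentially their theorem. Oshita and Tsuzuki \cite{OT} studied the Mellin transforms of all entries for supercuspidal $\pi$ and odd $p$. They showed that these are polynomials and related them to prehomogeneous zeta integrals.

The link between Whittaker functionals and toric functionals is due to Waldspurger \cite{W1,W2}. The theta correspondence has been used to obtain identities of local periods in \cite{BLM,GW,Qiu}. Kohnen's formula for a product of two Fourier coefficients \cite{Ko} is a global relative of our off-diagonal identity. Formulae \eqref{eq:E1} and \eqref{eq:full} are $p$-adic analogues of the product formulae of Neumann, Nicholson and Macdonald \cite{Wat}.

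\section{Notation and Metaplectic Constructions}

\subsection{Local fields}

Let $F$ be a local field of characteristic zero and $\psi$ a non-trivial additive character. We use the self-dual measure $\mathrm{d}x$ and put $\mathrm{d}^\times x=\mathrm{d}x/|x|$. The quadratic character attached to $F(\sqrt\alpha)$ is $\chi_\alpha$.

If $F$ is non-archimedean, then $\of,\pf,\varpi,q,v$ have their usual meanings and $\ff(\cdot)$ is the conductor exponent. We call $\psi$ unramified if it is trivial on $\of$ but not on $\pf^{-1}$. We put $\Sc=C_c^\infty(\Fx)$, and we write $\int^{\st}$ for the eventually constant value of $\int_{|x|\le R}$ as $R\to\infty$. The Weil index $\g(t)$ depends only on the square class of $t$ and satisfies $\g(-t)=\overline{\g(t)}=\g(t)^{-1}$. There is a constant $C_\psi$ such that
\begin{equation}\label{eq:gauss}
\int_{|r|\le R}\psi(tr^2+zr)\dd r=\g(t)|2t|^{-1/2}\psi\Big(-\frac{z^2}{4t}\Big)
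\quad\text{if } \Big|\frac{z}{2t}\Big|\le R \text{ and } |t|R^2\ge C_\psi .
\end{equation}

\subsection{The metaplectic group}

Put $n(x)=\smat{1}{x}{0}{1}$, $\nb(x)=\smat{1}{0}{x}{1}$, $a(y)=\smat{y}{0}{0}{1}$ and $w=\smat{0}{1}{-1}{0}$. The two unipotent subgroups lift uniquely to the double cover $\SLt_2(F)$, and we use the same symbols for the lifts. We avoid cocycles by working with
\[
w_t=n(t)\nb(-1/t)n(t),\qquad h_t=w_tw_{-1}.
\]
These lie over $\smat{0}{t}{-1/t}{0}$ and $\smat{t}{0}{0}{1/t}$. The definitions and the uniqueness of the lifts give $w_t^{-1}=w_{-t}$, $w_sw_t=h_sh_{-t}^{-1}$ and
\begin{gather}
w_tn(x)w_t^{-1}=\nb(-x/t^2),\qquad \nb(-x)=n(-1/x)\,w_{1/x}\,n(-1/x),\label{eq:rel1}\\
w_tn(x)=n(-t^2/x)\,w_{t^2/x}\,w_t\,\nb(1/x).\label{eq:rel2}
\end{gather}
For odd $q$, the standard splitting of $\SL_2(\of)$ is generated by $n(\of)$ and $\nb(\of)$. For a number field, the splitting of the rational points in $\SLt_2(\A)$ is likewise generated by the rational unipotent elements.

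Let $\pi$ be an irreducible admissible genuine representation of $\SLt_2(F)$ and let $\xi\in\Fx$. The functionals $\lambda$ with $\lambda\circ\pi(n(x))=\psi(\xi x)\lambda$ form a space of dimension at most one \cite{GHPS,W2}. For archimedean $F$ we mean continuous functionals on smooth vectors. Let $X=X(\pi)$ be the set of $\xi$ for which this space is non-zero. It is a union of square classes.

\subsection{The Shimura lift}\label{sec:lift}

Let $F$ be non-archimedean. The group $H=\PGL_2(F)$ acts by conjugation on
\[
V=\left\{\bx=\begin{pmatrix}B&C\\A&-B\end{pmatrix}\right\},\qquad Q(\bx)=B^2+AC,\qquad \mathrm{d}\bx=\mathrm{d}A\dd B\dd C .
\]
For $\alpha\in\Fx$, the Weil representation of $\SLt_2(F)$ on $C_c^\infty(V)$ attached to $\alpha Q$ is given by
\begin{equation}\label{eq:weil}
\begin{aligned}
n(x)\varphi(\bx)&=\psi(\alpha xQ(\bx))\varphi(\bx),\\
w_t\varphi(\bx)&=\g(\alpha t)|2|^{1/2}|\alpha t|^{3/2}\int_V\varphi(\bx')\psi(\alpha t\operatorname{tr}(\bx\bx'))\dd\bx',\\
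h_t\varphi(\bx)&=\g(\alpha t)\g(-\alpha)|t|^{3/2}\varphi(t\bx).
\end{aligned}
\end{equation}
We use the following theorem of Waldspurger \cite{W1,W2}; see \cite[\S 3]{BM3} for a summary.

\begin{theorem}[Waldspurger]\label{thm:wald}
Let $\pi$ be an irreducible genuine cuspidal automorphic representation of $\SLt_2(\A)$ over a number field, orthogonal to the unary theta series. There is a cuspidal representation $\Pi$ of $\PGL_2(\A)$, depending on $\psi$, with the following property. For every finite place $v$ and every $\alpha\in X(\pi_v)$ there is a non-zero linear map
\[
\theta\colon C_c^\infty(V)\otimes(\Pi_v\otimes\chi_\alpha)\longrightarrow\pi_v
\]
which is $H$-invariant and intertwines \eqref{eq:weil} with $\pi_v$.
\end{theorem}

We call $\Pi$ the Shimura lift of $\pi$. Its local components are generic and unitary.

\section{Kirillov Models, Toric Periods and Bessel Transforms}\label{sec:local}

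Throughout this section $F$ is non-archimedean and $\pi$ is an irreducible admissible genuine unitary representation of $\SLt_2(F)$. We fix $\alpha\in X$ and an irreducible generic unitary representation $\Pi_\alpha$ of $H$ admitting a non-zero map $\theta\colon C_c^\infty(V)\otimes\Pi_\alpha\to\pi$ as above. In the application, $\alpha\in X$ is arbitrary and $\Pi_\alpha=\Pi_v\otimes\chi_\alpha$.

\subsection{The metaplectic Kirillov model}

For a unitary character $\chi_0$ of $\Fx$ put
\[
\rho(t)=\g(\alpha t)\g(-\alpha)\chi_0(t)^{-1}.
\]
By \eqref{eq:weil}, $h_t\mapsto\rho(t)$ defines a genuine character of the inverse image of the diagonal torus. It extends the central character of $\pi$ for exactly one value of $\chi_0(-1)$. Fix $\chi_0$ with this parity. We can then choose non-zero Whittaker functionals $\lambda_\xi$, $\xi\in X$, with $\lambda_\xi\circ\pi(h_t)=\rho(t)|t|\lambda_{t^2\xi}$. Put $\lambda_\xi=0$ for $\xi\in\Fx\setminus X$. To a vector $\phi$ we attach the function $\Phi(\xi)=\lambda_\xi(\phi)$, so that
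\begin{equation}\label{eq:borel}
n(x)\Phi(\xi)=\psi(x\xi)\Phi(\xi),\qquad h_t\Phi(\xi)=\rho(t)|t|\Phi(t^2\xi).
\end{equation}
By smoothness, $\Phi$ has bounded support and is invariant under an open subgroup of $\ofx$.

\begin{lemma}\label{lem:kirillov}
The map $\phi\mapsto\Phi$ is injective and its image contains $C_c^\infty(X)$. After rescaling the $\lambda_\xi$ on each square class, the inner product of $\pi$ is $\int_F\Phi\overline{\Phi'}\dd\xi$. Every $\Phi$ satisfies $\Phi(\xi)\ll|\xi|^{-1/2+\delta}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
By the Howe--Moore theorem, the Hilbert completion of $\pi$ has no non-zero vector fixed by $n(F)$. As a module for $n(F)$, $\pi$ is the space of compactly supported sections of a sheaf on $F$ whose stalks are the twisted Jacquet modules \cite{BZ}. A vector with $\Phi=0$ is supported at the origin, so it is fixed by $n(F)$ and vanishes. The kernel of the map onto the ordinary Jacquet module is identified with $C_c^\infty(X)$.

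By \eqref{eq:borel}, the inner product on $C_c^\infty(X)$ is given by a measure, and this measure is a positive multiple of $\mathrm{d}\xi$ on each square class. We rescale to make these multiples $1$. The average of any $\phi$ over $n(\pf^{-i})$ tends to $0$ in norm as $i\to\infty$, and subtracting it cuts off $\Phi$ near $0$. So the formula for the inner product holds for all vectors.

The Jacquet module is finite-dimensional. Hence, for each $\xi$, the sequence $q^{-i}\Phi(\varpi^{2i}\xi)$ satisfies a linear recurrence for large $i$. It is square-summable because $\Phi\in L^2(F)$, so it decays exponentially.
\end{proof}

We call any model with these properties a \emph{Kirillov model} of $\pi$. Given $\alpha$ and $\chi_0$, it is unique up to a constant of modulus one on each square class. Changing $\alpha$ or $\chi_0$ multiplies all $\Phi$ by a fixed function of modulus one. The \emph{Bessel transform} is the unitary operator $\Hc=\pi(w_1)$. If $\Phi$ is fixed by $\nb(1/x)$, then \eqref{eq:rel2} and \eqref{eq:borel} give
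\begin{equation}\label{eq:easy}
\Hc[\psi(x\,\cdot)\Phi](\xi)=\g(\alpha)\g(\alpha x)\chi_0(-x)|x|^{-1}\psi(-\xi/x)\Phi(\xi/x^2).
\end{equation}

For compactly supported $\Phi$ the next statement is due to Baruch and Mao \cite[Proposition 8.3]{BM1}.

\begin{prop}\label{prop:bessel}
There is a function $j_\pi$ on $X\times X$, locally constant in the second variable, such that every $\Phi$ in the Kirillov model satisfies
\begin{align}
j_\pi(\xi,\eta)\Phi(\eta)&=\int^{\st}\Hc[\psi(x\,\cdot)\Phi](\xi)\,\psi(-\eta x)\dd x,\label{eq:defj}\\
\Hc\Phi(\xi)&=\int_Xj_\pi(\xi,\eta)\Phi(\eta)\dd\eta.\label{eq:hankel}
\end{align}
The last integral converges absolutely.
\end{prop}

\begin{proof}
Put $G(x)=\Hc[\psi(x\,\cdot)\Phi](\xi)$. This function is locally constant, and it is given by \eqref{eq:easy} for large $x$. So it is invariant under an open subgroup of $\ofx$, and $G(x)\ll(1+|x|)^{-2\delta}$ with $0<\delta<\frac12$. For $\eta\neq0$, the shells with $|x\eta|$ larger than a constant therefore contribute nothing to $\widehat G(\eta)=\int^{\st}G(x)\psi(-\eta x)\dd x$. Hence $\widehat G$ is locally constant on $\Fx$ and $\widehat G(\eta)\ll|\eta|^{-1+2\delta}$.

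As a function of $\Phi$, the number $\widehat G(\eta)$ is a Whittaker functional for $\psi(\eta\,\cdot)$. It is thus a multiple of $\Phi(\eta)$, and this defines $j_\pi$. In particular $\widehat G$ has bounded support and is integrable. By Fourier inversion, its integral over the complement of the annihilator of $\pf^{-i}$ is $G(0)$ minus the average of $G$ over $\pf^{-i}$. This average tends to $0$.
\end{proof}

\subsection{Toric periods on \texorpdfstring{$\PGL_2$}{PGL(2)}}

Realise $\Pi_\alpha$ in its Kirillov model \cite{JL}. Thus
\[
n(x)W(y)=\psi(xy)W(y),\qquad a(t)W(y)=W(ty),\qquad\langle W,W'\rangle=\int W\overline{W'}\dx y .
\]
The model contains $\Sc$ with finite codimension. Its elements have bounded support and are $O(|y|^\delta)$ for some $\delta>0$. The local functional equation reads
\begin{equation}\label{eq:fe}
\int wW(y)\chi(y)^{-1}|y|^{\frac12-s}\dx y=\gamma(s,\Pi_\alpha\otimes\chi,\psi)\int W(y)\chi(y)|y|^{s-\frac12}\dx y .
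\end{equation}
We abbreviate $\varepsilon(\chi)=\varepsilon(\frac12,\Pi_\alpha\otimes\chi,\psi)$, so that $\varepsilon(\chi)\varepsilon(\chi^{-1})=1$.

The functional $Z(W)=\int W(y)\dx y$ satisfies $Z(wW)=\varepsilon(1)Z(W)$. It spans the space of $a(\Fx)$-invariant functionals. Indeed, it does so on $\Sc$, and $a(\varpi)-1$ is invertible on $\Pi_\alpha/\Sc$ because Kirillov functions tend to $0$ at the origin.

Let $J$ be the inverse Mellin transform of the $\gamma$-factor. That is,
\[
\sum_{i\in\Z}\int_{|y|=q^i}J(y)\chi(y)^{-1}|y|^{\frac12-s}\dx y=\gamma(s,\Pi_\alpha\otimes\chi,\psi)
\]
for unitary $\chi$ and $\operatorname{Re}s\le\frac12$. Then $wW(y)=\int J(yy')W(y')\dx y'$ for $W\in\Sc$. For example, if $\Pi_\alpha$ is supercuspidal and $\psi$ is unramified, then
\[
J(y)=(1-q^{-1})^{-1}\sum_{\ff(\Pi_\alpha\otimes\chi)=-v(y)}\varepsilon(\chi)\chi(y),
\]
a finite sum over characters with $\chi(\varpi)=1$.

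We need two standard bounds; see \cite{So,Ba}. Near $0$ the function $J$ agrees with a Kirillov function, so $J(y)\ll|y|^\delta$. For large $y$, stability of $\gamma$-factors gives $J(y)=|y|^{1/2}\int_{|x|^2=|y|}\psi(x+y/x)\dx x$, which is $O(|y|^{1/4})$ by stationary phase.

For $d\in\Fx$ put $\kappa_d=\smat{0}{d}{1}{0}$, and let $T_d\subset H$ be its stabiliser. The non-identity elements of this torus are
\begin{equation}\label{eq:torus}
r+\kappa_d=n(r)\,a(r^2-d)\,w\,n(r),\qquad r^2\ne d,
\end{equation}
and $\mathrm{d}r/|r^2-d|$ is a Haar measure on it. We shall also use the following identities in $H$:
\begin{equation}\label{eq:LU}
1+x\kappa_d=n(xd)\,a(1-x^2d)\,\nb(x)=\nb(x)\,a(1-x^2d)^{-1}\,n(xd).
\end{equation}
The matrix $\kappa_{u^2}$ is conjugated to $\smat{u}{0}{0}{-u}$ by
\begin{equation}\label{eq:sigma}
\sigma_u=\begin{pmatrix}1&u\\-1&u\end{pmatrix}=a(2u)\,n\Big(-\frac1{2u}\Big)\,w\,n(-u).
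\end{equation}

The local toric period is
\[
P_d(W,W')=\int_F\langle(r+\kappa_d)W,W'\rangle\frac{\dd r}{|r^2-d|}.
\]
It converges absolutely, since either $T_d$ is compact, or it is conjugate to $a(\Fx)$ and Kirillov functions are integrable. It is locally constant in $d$, because
\[
P_{du^2}(W,W')=|u|^{-1}P_d(a(1/u)W,a(1/u)W').
\]
By \eqref{eq:torus}, for $W,W'\in\Sc$ we have
\[
P_d(W,W')=\iint R_d(y,y')W(y)\overline{W'(y')}\dx y\dx y',
\]
where
\begin{equation}\label{eq:R}
R_d(y,y')=\int_FJ\big(yy'(r^2-d)\big)\psi\big(r(y+y')\big)\frac{\dd r}{|r^2-d|}.
\end{equation}
By the bounds for $J$, this integral converges absolutely and $R_d$ is continuous.

\begin{lemma}\label{lem:large}
Let $W\in\Sc$. If $|d|$ is large enough, every $T_d$-invariant functional vanishes on $W$.
\end{lemma}

\begin{proof}
Choose $i$ such that the average of $n(z)W$ over $z\in\pf^{-i}$ is zero. By \eqref{eq:LU}, if $|d|$ is large then $(1+(z/d)\kappa_d)W=n(z)W$ for all $z\in\pf^{-i}$. Apply the functional and average over $z$.
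\end{proof}

\subsection{The Bessel kernel in terms of the Shimura lift}

For $W\in\Sc$ and $t,x\in\Fx$ define
\begin{gather*}
\Theta_tW(\eta)=\g(-\alpha t)\Big|\frac{2}{\alpha t}\Big|^{1/2}\sum_{\alpha u^2=\eta}\chi_0(u)|2u|^{-3/2}W(2\alpha tu),\\
W^{[x]}(y)=\psi\Big(-\frac{xy^2}{4\alpha}\Big)W(-xy).
\end{gather*}
The map $\Theta_t$ sends $\Sc$ onto $C_c^\infty(\alpha F^{\times2})$.

\begin{theorem}\label{thm:kernel}
We have $\chi_0(-1)=\varepsilon(1)$. There are locally constant functions $E_d$ on $\Fx$, indexed by $d\in\Fx$, such that, with $\ell_d(W)=\int E_d(y)W(y)\dx y$ for $W\in\Sc$,
\begin{gather}
E_d(y)\overline{E_d(y')}=R_d(y,y'),\label{eq:E1}\\
E_{du^2}(y)=\chi_0(u)|u|^{-1/2}E_d(uy),\qquad \ell_1(W)=|2|^{-1/2}Z(\sigma_1W).\label{eq:E2}
\end{gather}
The function $E_d$ is non-zero if and only if $\alpha d\in X$. For every such family there is a Kirillov model of $\pi$ in which the following hold for all $\xi,\eta\in X$ and $W\in\Sc$.
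\begin{enumerate}
\item[(a)] We have $\Hc[\Theta_1W](\xi)=\ell_{\xi/\alpha}(W)$. Equivalently,
\begin{equation}\label{eq:row}
j_\pi(\xi,\alpha u^2)=\g(\alpha)\chi_0(u)^{-1}|\alpha u|^{-1/2}E_{\xi/\alpha}(2\alpha u).
\end{equation}
\item[(b)] The whole kernel is given by
\begin{equation}\label{eq:full}
j_\pi(\xi,\eta)\,\ell_{\eta/\alpha}(W)=\g(\alpha)\int^{\st}\g(\alpha x)\,\psi\Big(-\eta x-\frac{\xi}{x}\Big)\,\ell_{\xi/\alpha}\big(W^{[x]}\big)\frac{\dd x}{|x|^{1/2}}.
\end{equation}
The integrand extends to a locally constant function on $F$, so the integral is a finite sum.
\end{enumerate}
\end{theorem}

Conditions \eqref{eq:E1} and \eqref{eq:E2} involve $\Pi_\alpha$ only through $J$. On one representative $d$ of each non-trivial square class with $R_d\ne0$, one may take $E_d=R_d(\cdot,y_0)/R_d(y_0,y_0)^{1/2}$ for any $y_0$ with $R_d(y_0,y_0)\neq0$. So the theorem expresses $X$ and $j_\pi$ through the factors $\gamma(s,\Pi_\alpha\otimes\chi,\psi)$.

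\begin{proof}
We start from any Kirillov model and construct a family $(E_d)$ from it.

\emph{Step 1: toric functionals.} For $d\neq0$ the quadric $V_d=\{Q=d\}$ is the $H$-orbit of $\kappa_d$. It carries the invariant measure
\[
\mathrm{d}\mu_d=\frac{\mathrm{d}A\dd B}{|A|}=\frac{\mathrm{d}A\dd C}{|2B|}.
\]
By the first line of \eqref{eq:weil}, $\lambda_{\alpha d}(\theta(\varphi\otimes W))$ depends on $\varphi$ only through its restriction to $V_d$. Frobenius reciprocity gives functionals $\ell_\bx$ on $\Pi_\alpha$, for $Q(\bx)\ne0$, with
\begin{equation}\label{eq:orbital}
\lambda_{\alpha d}(\theta(\varphi\otimes W))=\int_{V_d}\varphi(\bx)\ell_\bx(W)\dd\mu_d(\bx),\qquad \ell_{h\bx h^{-1}}(hW)=\ell_\bx(W).
\end{equation}
Since $\theta$ is surjective, $\ell_\bx\neq0$ exactly when $\alpha Q(\bx)\in X$. The map $\bx\mapsto t\bx$ multiplies these measures by $|t|$. Comparing the action of $h_t$ in \eqref{eq:weil} and in \eqref{eq:borel}, we find
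\begin{equation}\label{eq:homog}
\ell_{t\bx}=\chi_0(t)|t|^{-1/2}\ell_\bx .
\end{equation}

For diagonal $\bx$, the functional $\ell_\bx$ is a non-zero multiple of $Z$. We rescale $\theta$ so that
\[
\ell_{\operatorname{diag}(u,-u)}=\chi_0(u)|2u|^{-1/2}Z.
\]
Conjugation by $w$ replaces $u$ by $-u$, whence $\chi_0(-1)=\varepsilon(1)$. Write $\ell_d=\ell_{\kappa_d}$. This functional is $T_d$-invariant, and
\begin{equation}\label{eq:split}
\ell_{u^2}(W)=\chi_0(u)|2u|^{-1/2}Z(\sigma_uW).
\end{equation}
If $\ell_d$ vanishes on $\Sc$, then it is invariant under $n(F)$ as well as $T_d$. It is then invariant under $\SL_2(F)$, and so it is zero.

\emph{Step 2: the transform of one square class.} Let $W\in\Sc$ and put $\Tc W(\xi)=\ell_{\xi/\alpha}(W)$. We claim that $\Tc W$ lies in the Kirillov model and that
\begin{equation}\label{eq:key}
\pi(w_t)\Theta_tW=\Tc W\qquad(t\in\Fx).
\end{equation}
For large $m$ and $i$ take
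\[
\varphi(\bx)=\operatorname{vol}(\pf^m)^{-2}\,1_{1+\pf^m}(A)\,1_{\pf^m}(B)\,1_{\pf^{-i}}(C).
\]
A point of $V_d$ with $A\ne0$ is the conjugate of $\kappa_d$ by $a(1/A)n(B)$. On the support of $\varphi$ this element fixes $W$. So \eqref{eq:orbital} equals $1_{\pf^{-i}}(d)\ell_d(W)$. By Lemma \ref{lem:large}, $\theta(\varphi\otimes W)=\Tc W$ as soon as $m$ and $i$ exceed bounds depending only on $W$.

Let $\Lambda$ be the annihilator of $\pf^m$. Let $\Delta_i$ be the indicator function of the annihilator of $\pf^{-i}$, scaled to have integral $1$. Then
\[
w_{-t}\varphi(\bx)=\g(-\alpha t)|2|^{1/2}|\alpha t|^{3/2}\,\Delta_i(\alpha tA)\,1_\Lambda(2\alpha tB)\,1_\Lambda(\alpha tC)\,\psi(-\alpha tC).
\]
Fix $d$. Take $m$ so large that $2\alpha tu\in\Lambda$ whenever $u^2=d$, and then take $i$ large. The support of $w_{-t}\varphi$ in $V_d$ shrinks to the compact set on which $A=0$, $B^2=d$ and $\alpha tC\in\Lambda$. This set is empty if $d$ is not a square. As $\bx\mapsto\ell_\bx(W)$ is locally constant on $V_d$, we obtain
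\[
\pi(w_{-t})\Tc W(\alpha d)=\g(-\alpha t)|2\alpha t|^{1/2}\sum_{u^2=d}\frac1{|2u|}\int_{\alpha tC\in\Lambda}\psi(-\alpha tC)\,\ell_{\smat{u}{C}{0}{-u}}(W)\dd C .
\]
The matrix here is the conjugate of $\operatorname{diag}(u,-u)$ by $n(-C/2u)$. Hence
\[
\ell_{\smat{u}{C}{0}{-u}}(W)=\chi_0(u)|2u|^{-1/2}\int W(y)\psi\Big(\frac{Cy}{2u}\Big)\dx y .
\]
For large $m$, Fourier inversion shows that the integral over $C$ equals
\[
\chi_0(u)|2u|^{-1/2}|\alpha t|^{-1}W(2\alpha tu).
\]
So $\pi(w_{-t})\Tc W=\Theta_tW$, which is \eqref{eq:key}.

Take $t=1$ and apply \eqref{eq:hankel}. This gives
\[
\ell_{\xi/\alpha}(W)=\g(-\alpha)\int j_\pi(\xi,\alpha u^2)\chi_0(u)|\alpha u|^{1/2}W(2\alpha u)\dx u .
\]
Thus $\ell_d$ is represented on $\Sc$ by a locally constant function $E_d$, and (a) holds. By Step 1, $E_d\neq0$ exactly when $\alpha d\in X$. Since $\kappa_{du^2}=u\,a(u)\kappa_da(u)^{-1}$, the relations \eqref{eq:E2} follow from \eqref{eq:homog} and \eqref{eq:split}.

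\emph{Step 3: the other square classes.} The definition of $\Theta_t$ gives
\[
n(-1/x)\Theta_{-1}W=\g(\alpha)\g(\alpha x)|x|^{-1/2}\,\Theta_{1/x}W^{[x]}.
\]
By \eqref{eq:key} and \eqref{eq:rel1} we have
\[
w_1n(x)\Tc W=\nb(-x)\Theta_{-1}W=n(-1/x)\,w_{1/x}\,n(-1/x)\Theta_{-1}W.
\]
A second use of \eqref{eq:key} yields
\begin{equation}\label{eq:twist}
\Hc[\psi(x\,\cdot)\Tc W](\xi)=\g(\alpha)\g(\alpha x)|x|^{-1/2}\psi(-\xi/x)\,\ell_{\xi/\alpha}\big(W^{[x]}\big).
\end{equation}
Inserting this into \eqref{eq:defj} proves (b).

\emph{Step 4: the normalisation.} Let $W,W'\in\Sc$ and put $G(d)=\ell_d(W)\overline{\ell_d(W')}$. To prove \eqref{eq:E1} we must show that $G(d)=P_d(W,W')$. We compare Fourier transforms in $d$.

By Lemma \ref{lem:kirillov}, $G\in L^1(F)$. Since $\Hc$ is unitary and $\Hc\Tc W'=\Theta_{-1}W'$, for $x\ne0$ we have
\[
\int G(d)\psi(xd)\dd d=|\alpha|^{-1}\big\langle\Hc[\psi(x\,\cdot/\alpha)\Tc W],\,\Theta_{-1}W'\big\rangle .
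\]
The right-hand side involves only the points $\alpha u^2$, where \eqref{eq:twist} and \eqref{eq:split} apply. Put $W_x(y)=\psi(-y^2/4x)W(y)$. Then $W^{[x/\alpha]}=a(-x/\alpha)W_x$, and $\sigma_ua(-x/\alpha)=\sigma_{-\alpha u/x}$ in $H$. After the substitution $y=-2\alpha u$ we find
\begin{equation}\label{eq:Ghat}
\int G(d)\psi(xd)\dd d=\g(x)|2x|^{-1/2}\int\psi\Big(-\frac{y^2}{4x}\Big)Z(\sigma_{y/2x}W_x)\overline{W'(y)}\dx y .
\end{equation}

For $R\ge1$ let $P^R(d)$ be the part of $P_d(W,W')$ with $|r|\le R$. In this range $wn(r)W$ runs through finitely many integrable functions. So $P^R\in L^1(F)$, and we may use Fubini's theorem with $r^2-d$ as a new variable. By \eqref{eq:torus},
\[
\int P^R(d)\psi(xd)\dd d=\int\overline{W'(y)}\;Z\Big(n(-x/y)\,w\int_{|r|\le R}\psi(xr^2+yr)\,n(r)W\dd r\Big)\dx y .
\]
There is a constant $C_0$, depending on $W$ and $W'$ but not on $R$, such that \eqref{eq:gauss} applies throughout when $|x|\ge C_0/R$. The inner integral is then
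\[
\g(x)|2x|^{-1/2}\psi(-y^2/4x)\,n(-y/2x)W_x.
\]
By \eqref{eq:sigma} with $u=y/2x$, and the invariance of $Z$, the result is the right-hand side of \eqref{eq:Ghat}.

Thus the Fourier transform of $P^R-G$ is supported on $|x|<C_0/R$. So $P^R-G$ is almost everywhere constant on a ball about $0$ whose radius tends to infinity with $R$. Letting $R\to\infty$, we see that $P_d(W,W')-G(d)$ is almost everywhere constant. It is locally constant on $\Fx$, and it vanishes for large $d$ by Lemma \ref{lem:large}. So it vanishes identically, and \eqref{eq:E1} follows.

Finally, any other family satisfying \eqref{eq:E1} and \eqref{eq:E2} differs from ours by a constant of modulus one on each non-trivial square class. It is obtained by multiplying the functionals $\lambda_{\alpha d}$ by the same constants.
\end{proof}

\begin{rem}
The function $|j_\pi|$ does not depend on the model. Taking $\alpha=\eta$ in \eqref{eq:row} gives $|j_\pi(\xi,\eta)|^2=R_{\xi\eta}(2,2)$, which is \eqref{eq:intro}.

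If $d$ is not a square, then $P_d$ is a multiple of the projection onto the $T_d$-fixed vectors. So $\overline{E_d}$ is the Kirillov function of the toric test vector. For instance, let $q$ be odd, let $\psi$ and $\Pi_\alpha=\mu\boxplus\mu^{-1}$ be unramified with $\mu$ unitary, and let $d$ be a non-square unit. Then one may take $E_d=|1-\mu(\varpi)^2/q|\,W^\circ$, where $W^\circ$ is the spherical function with $W^\circ(1)=1$.
\end{rem}

\subsection{Conductors and root numbers}

Assume now that $\psi$ is unramified. For a unitary character $\chi$ with $\chi(-1)=\chi_0(-1)$, let $\Phi_\chi$ be the function supported on $\alpha\of^{\times2}$ with
\[
\Phi_\chi(\alpha u^2)=\chi_0\chi(u)\qquad(u\in\ofx).
\]
These functions span $C_c^\infty(\alpha\of^{\times2})$. Let $c=\ff(\Pi_\alpha\otimes\chi)$, and let $m\in\{0,1,2\}$ be the degree of $L(s,\Pi_\alpha\otimes\chi)^{-1}$ as a polynomial in $q^{-s}$. Put
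\[
D=c+m,\qquad M(\chi)=\max(D,\ \ff(\chi)+1),\qquad r_F=2v(2)+1 .
\]
Every quadratic character has conductor exponent at most $r_F$.

We recall some facts about $D$; see \cite{JL,Tu}. If $\Pi_\alpha\otimes\chi$ is a constituent of $\chi_1\boxplus\chi_2$, then $\chi_1\chi_2=\chi^2$ and $D=\max(\ff(\chi_1),1)+\max(\ff(\chi_2),1)$. If it is supercuspidal, then $D\ge\max(2,2\ff(\chi^2))$, and a twist by $\nu$ with $2\ff(\nu)<D$ preserves the conductor. In all cases $D\geq2$ and $\ff(\chi^2)<D$. For odd $q$ it follows that $\ff(\chi)<D$, so that $M(\chi)=D$.

\begin{theorem}\label{thm:conductor}
\leavevmode
\begin{enumerate}
\item[(i)] The largest value of $|4\alpha\xi|$ on the support of $\Hc\Phi_\chi$ is exactly $q^{M(\chi)}$. For any non-zero $\Phi\in C_c^\infty(\alpha\of^{\times2})$, the largest value on the support of $\Hc\Phi$ is the maximum of $q^{M(\chi)}$ over the $\Phi_\chi$ occurring in $\Phi$.
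\item[(ii)] Suppose $m=0$ and $\ff(\chi)<D$. Then $\Hc\Phi_\chi$ is supported on $|4\alpha\xi|=q^D$, it satisfies $|\Hc\Phi_\chi|\le|2\alpha|q^{-D/2}$, and
\[
\Hc\Phi_\chi(\xi)^2=\frac{\vartheta(\xi)}{\chi(-4\alpha\xi)\,\varepsilon(\frac12,\Pi_\alpha\otimes\chi,\psi)}\,|\Hc\Phi_\chi(\xi)|^2 .
\]
Here $\vartheta(\xi)$ has modulus one and does not depend on $\chi$.
\item[(iii)] Suppose $D\ge\max(\ff(\chi),r_F)+2r_F$. Then \textup{(ii)} applies, and the support is a single coset $\xi_0\of^{\times2}$, on which $|\Hc\Phi_\chi|=|2\alpha|q^{-D/2}$. This coset is determined by $|4\alpha\xi_0|=q^D$ and
\[
\nu(\alpha\xi_0)=\varepsilon(\chi\nu)/\varepsilon(\chi)\qquad\text{for all quadratic characters }\nu .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $W_\chi=\chi\cdot1_{\ofx}$, $\Gamma(d,\chi)=\ell_d(W_\chi)$, $b=\ff(\chi)$ and $M=M(\chi)$. The function $\Phi_\chi$ is a multiple of $\Theta_1(a(1/2\alpha)W_\chi)$. By Theorem \ref{thm:kernel}(a) and \eqref{eq:E2},
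\begin{equation}\label{eq:Gamma}
\Hc\Phi_\chi(\xi)=\tfrac12\,\g(\alpha)\chi_0(2\alpha)^{-1}|2|^{3/2}|\alpha|\;\Gamma(4\alpha\xi,\chi).
\end{equation}
Also $\Gamma(du^2,\chi)=\chi_0\chi^{-1}(u)\Gamma(d,\chi)$ for $u\in\ofx$. So the transforms of distinct $\Phi_\chi$ cannot cancel on a shell, and the second claim of (i) follows from the first.

\emph{The upper bound in \textup{(i)}.} By \eqref{eq:fe}, $wW_\chi$ is supported on $|y|\le q^D$. So $W_\chi$ is fixed by $\nb(\pf^D)$. Let $|d|>q^M$ and $|z|\le q$. Then $|z/d|\le q^{-D}$ and $|z^2/d|\le q^{-\max(b,1)}$. By \eqref{eq:LU}, $(1+(z/d)\kappa_d)W_\chi=n(z)W_\chi$. Averaging over $z$ gives $\Gamma(d,\chi)=0$.

\emph{Sharpness when $b<D$.} Choose $W=\sum_{i=0}^m\beta_i\,a(\varpi^i)W_\chi$ such that
\[
\int W(y)\chi(y)^{-1}|y|^{s-\frac12}\dx y=L(1-s,\Pi_\alpha\otimes\chi)^{-1}.
\]
Then $\beta_0\beta_m\ne0$. By \eqref{eq:fe}, $wW$ is supported on $|y|\ge q^c$, so the average of $\nb(x)W$ over $|x|\le q^{1-c}$ vanishes. For such $x$ and $|d|<q^{c-m}$ we have $|xd|\le q^{-m}$ and $|x^2d|\le q^{1-D}$. The second factorisation in \eqref{eq:LU} then gives $(1+x\kappa_d)W=\nb(x)W$. Hence
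\begin{equation}\label{eq:lower}
\ell_d(W)=0\qquad\text{for }|d|<q^{c-m}.
\end{equation}

Suppose that $\Gamma(d,\chi)=0$ for all $|d|\ge q^D$. By \eqref{eq:E2} and \eqref{eq:lower}, $d\mapsto\ell_d(W)$ is then supported on $q^{c-m}\le|d|<q^{c+m}$. Put $W'=a(\varpi^m)W$. The support of $\Tc W'$ is that of $\Tc W$ multiplied by $\varpi^{2m}$, so $\langle\Tc W,\Tc W'\rangle=0$. By \eqref{eq:key}, $\langle\Theta_1W,\Theta_1W'\rangle=0$. But $\Theta_1W$ and $\Theta_1W'$ overlap on exactly one shell. There they equal $\beta_m$ and $\beta_0$ times the non-zero function $\Theta_1(a(\varpi^m)W_\chi)$. This is a contradiction.

\emph{Sharpness when $b\ge D$.} Now $M=b+1$ and $b\ge2$. By \eqref{eq:E1} it is enough to show that
\[
I=\int_{|d|=q^M}P_d(W_\chi,W_\chi)\dd d>0.
\]
Substitute $r=1/x$ and $z=1-x^2d$. By \eqref{eq:LU} we have $I=\int I(x)|x|^{-2}\dd x$, where
\[
I(x)=\int_{|1-z|=q^M|x|^2}\tau(x,z)\dx z,\qquad \tau(x,z)=\Big\langle n\Big(\frac{1-z}{x}\Big)a(z)\nb(x)W_\chi,\,W_\chi\Big\rangle .
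\]
There are three ranges.
\begin{itemize}
\item Let $|x|\ge1$. Then $n(r)$ fixes $W_\chi$, so $\tau=\langle a(r^2-d)wW_\chi,W_\chi\rangle$ by \eqref{eq:torus}. This vanishes, because $|r^2-d|=q^M>q^D$.
\item Let $q^{-b}<|x|<1$. For $u\in1+x\of$ we have
\[
n\Big(\frac{1-uz}{x}\Big)a(uz)=a(u)\,n\Big(\frac{u^{-1}-1}{x}\Big)\,n\Big(\frac{1-z}{x}\Big)a(z),
\]
so $\tau(x,uz)=\chi(u)\tau(x,z)$. The domain of $z$ is stable under $1+x\of$, and $\chi$ is non-trivial on this group. Hence $I(x)=0$.
\item Let $|x|\le q^{-b}$. Then $\nb(x)$ fixes $W_\chi$ and $z$ is a unit, so $\tau=\chi(z)\int_{\ofx}\psi(xdy)\dd y$. If $|x|<q^{-b}$ this equals $1-1/q$. If $|x|=q^{-b}$ it equals $-\chi(z)/q$, and the integral of $\chi$ over $|1-z|=q^{1-b}$ is $-q^{-b}$. In both cases $I(x)>0$.
\end{itemize}
Thus $I>0$, and (i) is proved.

\emph{Proof of \textup{(ii)}.} The claim about the support follows from (i) and \eqref{eq:lower}. The function $|\Hc\Phi_\chi|$ is constant on cosets of $\of^{\times2}$ and has the same $L^2$-norm as $\Phi_\chi$. So $|\Hc\Phi_\chi(\xi)|^2\le|\alpha/\xi|$, with equality on the support if this is a single coset. That is the stated bound.

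For $|d|=q^D$, the identity $\kappa_d=a(-d)w$ and \eqref{eq:fe} give
\begin{equation}\label{eq:kappa}
\kappa_dW_\chi=\varepsilon(\chi)^{-1}\chi(-d)^{-1}W_{\chi^{-1}}.
\end{equation}
As $\kappa_d\in T_d$, it follows that
\begin{equation}\label{eq:root}
\Gamma(d,\chi)=\varepsilon(\chi)^{-1}\chi(-d)^{-1}\Gamma(d,\chi^{-1}).
\end{equation}
The kernel $R_d$ is symmetric by \eqref{eq:R}. So \eqref{eq:E1} shows that $E_d$ is a real function times a constant $e_d$ of modulus one. Hence $\Gamma(d,\chi^{-1})=e_d^2\,\overline{\Gamma(d,\chi)}$. Together with \eqref{eq:Gamma} and \eqref{eq:root}, this proves (ii) with $\vartheta(\xi)=\g(\alpha)^2\chi_0(2\alpha)^{-2}e_{4\alpha\xi}^2$.

\emph{Proof of \textup{(iii)}.} Let $\nu$ be quadratic or trivial. We first check that $\Pi_\alpha\otimes\chi\nu$ has trivial $L$-factor and conductor exponent $D$. In the supercuspidal case this holds because $2r_F<D$. Otherwise put $c_i=\max(\ff(\chi_i),1)$. If $c_1=c_2$, both equal $D/2>r_F$. If $c_1>c_2$, then $c_1=\ff(\chi^2)\le b$, so $c_2\ge2r_F$. In either case both $\chi_i$ have conductor exponent greater than $r_F$, as required.

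Let $|d|=q^D$ and $|z|\le q^{r_F}$, and put $x=z/d$. By hypothesis $a(1-x^2d)$ fixes $W_{\chi\nu}$. The identity $n(z)\kappa_d=\kappa_d\nb(x)$, the $T_d$-invariance of $\ell_d$ and \eqref{eq:LU} give
\[
\ell_d(n(z)\kappa_dW_{\chi\nu})=\ell_d(\nb(x)W_{\chi\nu})=\ell_d(n(-z)W_{\chi\nu}).
\]
On $\ofx$, the character $\nu$ is a linear combination of the functions $\psi(z\,\cdot)$ with $|z|\le q^{r_F}$. Take this combination and apply \eqref{eq:kappa} to $\chi\nu$. We obtain
\[
\varepsilon(\chi\nu)^{-1}\chi(-d)^{-1}\nu(-d)\,\Gamma(d,\chi^{-1})=\nu(-1)\,\Gamma(d,\chi).
\]
If $\Gamma(d,\chi)\ne0$, comparison with \eqref{eq:root} gives $\nu(d)=\varepsilon(\chi\nu)/\varepsilon(\chi)$. These values determine the square class of $d$. So the support is a single coset, and equality holds in the bound of (ii).
\end{proof}

\begin{rem}\label{rem:psi}
For general $\psi$, choose $\partial\in\Fx$ such that $\psi(\partial\,\cdot)$ is unramified. Replacing $(\psi,\alpha,\xi)$ by $(\psi(\partial\,\cdot),\alpha/\partial,\xi/\partial)$ changes neither the Weil representation nor $\Pi_\alpha$. So (i) holds with $4\alpha\xi/\partial^2$ in place of $4\alpha\xi$.
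\end{rem}

\section{The main adelic theorem}

Let $F$ be a number field and $\psi$ a non-trivial character of $\A/F$. Let $\pi$ and $\Pi$ be as in Theorem \ref{thm:wald}, and write $X_v=X(\pi_v)$. Let $S$ be a finite set of places containing the archimedean and dyadic places and those at which $\pi$ or $\psi$ ramifies. Let $S_0$ be the set of finite places in $S$. Fix a non-zero spherical vector $\phi^S$ away from $S$.

For $v\in S_0$ choose any $\alpha_v\in X_v$ and a Kirillov model as in Theorem \ref{thm:kernel}. For archimedean $v$ fix a Kirillov model of the smooth vectors. It contains $C_c^\infty(X_v)$, and on this space $\Hc_v=\pi_v(w_1)$ is given by classical Bessel functions; see \cite{BM2} and \cite[\S 3.2]{AC}.

By local uniqueness there are numbers $c_\pi(\xi)$, $\xi\in\Fx$, such that every $\phi=\bigotimes_{v\in S}\Phi_v\otimes\phi^S$ satisfies
\begin{equation}\label{eq:c}
\int_{F\backslash\A}\phi(n(x))\psi(-\xi x)\dd x=c_\pi(\xi)\prod_{v\in S}\Phi_v(\xi).
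\end{equation}
We put $c_\pi(\xi)=0$ unless $\xi\in X_v$ for all $v\in S$. The function $c_\pi$ is supported on $S$-integers.

\begin{lemma}\label{lem:dense}
The set of $\xi$ with $c_\pi(\xi)\ne0$ is dense in $\prod_{v\in S_0}X_v$.
\end{lemma}

\begin{proof}
Suppose that it misses a product of non-empty compact open sets $U_v\subset X_v$. Take $\phi\ne0$ with $\Phi_v=1_{U_v}$ for $v\in S_0$. By \eqref{eq:c}, every archimedean translate of $\phi$ vanishes at the identity. Strong approximation for $\SL_2$ gives $\phi=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:adelic}
For $v\in S_0$ let $\Phi_v$ be any non-zero function in the Kirillov model of $\pi_v$. For archimedean $v$ let $\Phi_v\in C_c^\infty(X_v)$. For $v\in S$ let $\zeta_v\in F_v$ and put $K_v=\Hc_v[\psi_v(\zeta_v\,\cdot)\Phi_v]$. Then
\begin{equation}\label{eq:voronoi}
\sum_{\xi\in\Fx}c_\pi(\xi)\prod_{v\in S}\psi_v(\zeta_v\xi)\Phi_v(\xi)=\sum_{\xi\in\Fx}c_\pi(\xi)\prod_{v\in S}K_v(\xi),
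\end{equation}
and both sums converge absolutely. At every $v\in S_0$ the factor $K_v$ is given as follows.
\begin{enumerate}
\item[(a)] We have the absolutely convergent integral
\[
K_v(\xi)=\int_{X_v}j_{\pi_v}(\xi,\eta)\,\psi_v(\zeta_v\eta)\,\Phi_v(\eta)\dd\eta .
\]
Its kernel is obtained from the factors $\gamma(s,\Pi_v\otimes\chi,\psi_v)$ by \eqref{eq:R}--\eqref{eq:full}.
\item[(b)] If $\Phi_v\in C_c^\infty(\alpha_vF_v^{\times2})$, write $\psi_v(\zeta_v\,\cdot)\Phi_v=\Theta_1W$. Then
\[
K_v(\xi)=\ell_{\xi/\alpha_v}(W),\qquad |K_v(\xi)|^2=P_{\xi/\alpha_v}(W,W).
\]
\item[(c)] If $\Phi_v$ is supported on $\alpha_v\of_v^{\times2}$, let $M$ be the maximum of $M(\chi)$ over the $\Phi_\chi$ occurring in $\psi_v(\zeta_v\,\cdot)\Phi_v$. Let $\partial_v$ be as in Remark \ref{rem:psi}. Then the dual sum is supported on
\[
|4\alpha_v\xi/\partial_v^2|_v\le q_v^M .
\]
Equality holds for some $\xi\in\Fx$ with $c_\pi(\xi)\prod_{v'\in S_0}K_{v'}(\xi)\neq0$.
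\item[(d)] If $\zeta_v\neq0$ and $\nb(1/\zeta_v)$ fixes $\Phi_v$, then $K_v$ is given by \eqref{eq:easy} with $x=\zeta_v$.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity \eqref{eq:voronoi} is obtained as in \cite{IT,AC}. Let $\phi$ have components $\psi_v(\zeta_v\,\cdot)\Phi_v$ for $v\in S$, and $\phi^S$ elsewhere. The element $w_1$ is rational and fixes $\phi^S$. The two sides of \eqref{eq:voronoi} are the Fourier expansions of $\phi(1)$ and $(\pi(w_1)\phi)(1)$, which are equal. They converge absolutely because $\phi$ is smooth.

By Theorem \ref{thm:wald}, the results of \S\ref{sec:local} apply with $\Pi_\alpha=\Pi_v\otimes\chi_{\alpha_v}$. Parts (a) and (b) are Proposition \ref{prop:bessel} and Theorem \ref{thm:kernel}. Part (c) follows from Theorem \ref{thm:conductor}(i), Remark \ref{rem:psi} and Lemma \ref{lem:dense}. Part (d) is \eqref{eq:easy}.
\end{proof}

\begin{rem}
The formula of \cite[Theorem 4.2]{AC} is stated for a cusp form $\phi$ on $\GLt_2(\A)$. Both of its sides equal $\phi(n(\zeta))$, so they depend only on the restriction of $\phi$ to $\SLt_2(\A)$. This restriction lies in a finite sum of irreducible cuspidal representations. For theta series the formula is Poisson summation, and Theorem \ref{thm:adelic} covers all other constituents. Our square classes play the part of the local characters $\mu_v$ of \cite{AC}. Part (d) covers the spherical places at which the twist ramifies.
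\end{rem}

\section{The classical formulation}

\subsection{From modular forms to Kirillov functions}

Take $F=\Q$ and $\psi_\infty(x)=e(x)=e^{2\pi ix}$, so that every $\psi_p$ is unramified. Let $k\ge1$ and $4\mid N$, and let
\[
f(z)=\sum_{n\ge1}a_f(n)\,n^{(2k-1)/4}e(nz)
\]
be a non-zero holomorphic cusp form of weight $k+\frac12$ on $\Gamma_0(N)$, with any character. We put $a_f(\xi)=0$ for non-integral $\xi$. Assume that the adelisation of $f$ is a pure tensor in a representation $\pi$ as in Theorem \ref{thm:wald}. Such forms span the orthogonal complement of the unary theta series.

We use the standard model of the holomorphic discrete series $\pi_\infty$ in $L^2(\R_{>0})$. Its lowest weight vector is $\xi^{(2k-1)/4}e^{-2\pi\xi}$. For $t>0$ we have $h_t\Psi(\xi)=t\Psi(t^2\xi)$, and
\[
[\Hc_\infty\Psi](\xi)=2\pi\,e\Big(\frac{2k+1}{8}\Big)\int_0^\infty\Psi(x)J_{k-\frac12}\big(4\pi\sqrt{\xi x}\big)\dd x .
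\]
Let $S_0$ be the set of primes dividing $N$, and let $\Phi_p$ be the local component of $f$ in the model of Theorem \ref{thm:kernel}. Then \eqref{eq:c} becomes
\[
a_f(\xi)=c_\pi(\xi)\prod_{p\mid N}\Phi_p(\xi).
\]
Put $\rho_N(t)=\prod_{p\mid N}\rho_p(t)$, with $\rho_p$ as in \eqref{eq:borel}. Let $t$ be a product of integral powers of primes dividing $N$. Invariance under the rational element $h_t$ gives $c_\pi(t^2\xi)=\rho_N(t)c_\pi(\xi)$. Hence
\begin{equation}\label{eq:recover}
c_\pi(\xi)=\frac{a_f(t^2\xi)}{\rho_N(t)\prod_{p\mid N}\Phi_p(t^2\xi)}
\end{equation}
whenever the denominator is non-zero.

\subsection{Classical \texorpdfstring{Vorono\"i}{Voronoi} formulae}

If $x\in\Q$ has denominator prime to $b$, we write $e_b(x)=e(x'/b)$, where $x'$ is an integer congruent to $x$ modulo $b$.

\begin{theorem}\label{thm:classical}
Let $\Psi\in C_c^\infty(\R_{>0})$, $b\ge1$ and $(a,b)=1$. Write $b=b_1b_2$ with $b_1\mid N^\infty$ and $(b_2,N)=1$, and let $a\overline a\equiv1\pmod{b_2}$. Then
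\begin{multline*}
\sum_{n\ge1}a_f(n)\,e\Big(\frac{an}{b}\Big)\Psi(n)\\
=\Big(\frac{ab_1}{b_2}\Big)\frac{\rho_N(1/b_2)}{b_2}\sum_{0<\xi\in\Z[1/N]}c_\pi(\xi)\,e_{b_2}(-\overline ab_1\xi)\,[\Hc_\infty\Psi]\Big(\frac{\xi}{b_2^2}\Big)\prod_{p\mid N}K_p\Big(\frac{\xi}{b_2^2}\Big).
\end{multline*}
The first factor on the right is the Jacobi symbol, and $K_p$ is the function of Theorem \ref{thm:adelic} with $\zeta_p=-a/b$.
\end{theorem}

\begin{proof}
Put $\zeta=-a/b$ and $t=1/b_2$. In the adelisation of $f$, replace the archimedean component by $\Psi$ and translate each finite component by $n(\zeta)$. Call the result $\phi$. The left-hand side is $\phi(1)=(\pi(w_t)\phi)(1)$. We compute $\pi(w_t)\phi$ place by place.

As $w_t=h_tw_1$, the archimedean component is $t[\Hc_\infty\Psi](t^2\xi)$, and the component at $p\mid N$ is $\rho_p(t)K_p(t^2\xi)$. At $p\nmid Nb$ the spherical vector is unchanged.

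At $p\mid b_2$ we use \eqref{eq:rel2}. The element $\nb(1/\zeta)$ fixes the spherical vector. The element $w_{t^2/\zeta}w_t$ lies over $\SL_2(\Z_p)$, so it acts on all genuine spherical vectors by the same sign. Applying \eqref{eq:weil} with $\alpha=1$ to the indicator function of the integral matrices, we see that this sign is $\g_p(\zeta)\g_p(t)$. By the evaluation of quadratic Gauss sums,
\[
\prod_{p\mid b_2}\g_p(\zeta)\g_p(t)=\frac1{b_2}\sum_{r\bmod b_2}e_{b_2}(ar^2/b_1)\sum_{r'\bmod b_2}e_{b_2}(-r'^2)=\Big(\frac{ab_1}{b_2}\Big).
\]
The remaining element $n(-t^2/\zeta)$ multiplies the $\xi$-th Fourier coefficient by
\[
\prod_{p\mid b_2}\psi_p\Big(\frac{b_1\xi}{ab_2}\Big)=e_{b_2}(-\overline ab_1\xi).
\]
The theorem now follows from \eqref{eq:c}.
\end{proof}

For Maa\ss\ forms the computation at the finite places is the same. The dual sum then runs over both signs of $\xi$, with the corresponding archimedean transform.

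For a newform of integral weight, the dual sum can be written with the coefficients of that form at $\infty$ and local factors \cite{AC2}. We finish by deciding when this remains true in half-integral weight. Say that $\xi$ \emph{occurs} for the twist $a/b$ if $c_\pi(\xi)\prod_{p\mid N}K_p(\xi/b_2^2)\neq0$.

\begin{cor}
Suppose that, for each $p\mid N$, the support of $\Phi_p$ meets every square class in $X_p$. Then every non-zero $c_\pi(\xi)$ in Theorem \ref{thm:classical} is given by \eqref{eq:recover}. So the dual sum involves only the coefficients $a_f(n)$ and local factors.

If this condition fails, then for some twist $a/b$ a frequency $\xi$ occurs such that $a_f(t^2\xi)=0$ for all $t\in\Q^\times$.
\end{cor}

\begin{proof}
Since $f$ transforms by a character of $\Gamma_0(N)$, each $\Phi_p$ is an eigenvector of the elements $h_u$ with $u\in\Z_p^\times$. So $|\Phi_p(t^2\xi)|$ depends on $t$ only through $v_p(t)$. Under the stated condition we can therefore choose $t$ to make the denominator of \eqref{eq:recover} non-zero.

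Suppose instead that $\Phi_p$ vanishes on a square class $Y\subset X_p$, and let $\xi_0\in Y$. As $\pi_p$ is irreducible, the function $g\mapsto\lambda_{\xi_0}(\pi_p(g)\Phi_p)$ is non-zero. It is then non-zero somewhere on the big cell. Hence $\Hc_p[\psi_p(\zeta\,\cdot)\Phi_p]$ does not vanish identically on $Y$ for some $\zeta\in\Q_p$. Only $\zeta$ modulo $\Z_p$ matters, so we may take $\zeta=-a/b$ with $b$ a power of $p$. By Lemma \ref{lem:dense}, some rational $\xi\in Y$ occurs for this twist. All $a_f(t^2\xi)$ vanish because $t^2\xi\in Y$.
\end{proof}

The second case does arise: take $\Phi_p=\Phi_\chi$, with $\alpha_p$ integral, at a prime where $X_p$ contains more than one square class. Even then one auxiliary form suffices. Replace each $\Phi_p$ by the indicator function of $\{\xi\in X_p:v_p(\xi)\in\{0,1\}\}$. This gives a cusp form of the same weight on $\Gamma_1(N')$ for some $N'\mid N^\infty$, and its coefficients at $\infty$ give every $c_\pi(\xi)$ through \eqref{eq:recover}.

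\end{document}
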